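\documentclass[11pt,oneside,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,topsep=3pt,itemsep=3pt,parsep=0pt}
\numberwithin{equation}{section}

\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Posf}{\Pos_{\mathsf{f}}}
\newcommand{\Posz}{\Pos_{0}}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathbb T}
\newcommand{\vt}{\V_{\T}}
\newcommand{\tv}{\T_{\V}}
\newcommand{\Term}{\mathscr T}
\newcommand{\id}{\mathsf{id}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
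\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Finitary Monads and Varieties over Posets:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Ad\'amek, Ford, Milius and Schr\"oder showed that finitary monads on
  the category of posets correspond to varieties given by inequations
  in context, and that the enriched ones correspond to varieties with
  monotone operations. We derive this from two short lemmas, one on
  evaluating terms and one on gluing algebras. The proof needs no
  theory of locally presentable categories, no adjoint functor or
  monadicity theorem, and no deduction system.
\end{abstract}

\section{Introduction}\label{S:intro}

A variety of finitary algebras on sets can be recovered from its
free-algebra monad, and the monads arising in this way are the
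\emph{finitary} ones, those that preserve filtered colimits. Ad\'amek,
Ford, Milius and Schr\"oder~\cite{AFMS} established the counterpart of
this fact over the category $\Pos$ of posets and monotone maps.
Following Kelly and Power~\cite{KP93}, they use finite posets, called
\emph{contexts}, as arities. An operation of arity $\Gamma$ accepts
the monotone $\Gamma$-tuples as arguments. It need not itself be
monotone, and algebras in which all operations are monotone are called
\emph{coherent}. Varieties are specified by inequations
$\Gamma\vdash s\le t$. The theorem of \emph{op.~cit.} has three parts.
\begin{enumerate}[label=(\alph*)]
\item Every variety $\V$ has free algebras, its free-algebra monad
  $\tv$ is finitary, and $\V$ is isomorphic over $\Pos$ to the
  Eilenberg-Moore category of $\tv$ (Propositions~\ref{P:free}
  and~\ref{P:fin} and Theorem~\ref{T:monadic} below).
\item Every finitary monad $\T$ on $\Pos$ is the free-algebra monad of
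  an explicitly given variety $\vt$ (Theorem~\ref{T:converse}).
\item Varieties of coherent algebras correspond to the finitary monads
  that are \emph{enriched}, which means that $f\le g$ implies
  $Tf\le Tg$ (Proposition~\ref{P:coh}).
\end{enumerate}
Our aim is to prove all of this directly from the definitions.

The main obstacle is the existence of free algebras. The domain of an
operation depends on the order, so imposing an inequation can create
new elements. Consequently, free algebras of a variety cannot in
general be obtained as quotients of the free algebras of its
signature.

\begin{example}
  Take a unary operation $@$ and an operation $+$ whose arity is the
  two-element chain, subject to $x\le @x$~\cite[Ex.~3.15]{AFMS}.
  Without the inequation, the free algebra on one generator $x$ is
  discretely ordered and is built from $x$ by $t\mapsto @t$ and
  $t\mapsto t+t$. With the inequation, the further term $x+@x$
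  acquires a value.
\end{example}

In~\cite{AFMS} this obstacle is overcome by the reflection theorem for
locally presentable categories. We start instead from the terms that
have a value \emph{throughout the given variety}, and order them by
their values. One induction (Lemma~\ref{L:eval}) shows that the result
is the free algebra. The rest of~(a) comes from a single gluing lemma
(Lemma~\ref{L:glue}): applied to a filtered colimit it shows that the
monad is finitary, and applied to the structure map of an
Eilenberg-Moore algebra it gives monadicity. For~(b), we observe that
the axioms of $\vt$ spell out the extension property of a free
algebra. This shows at once that the algebras $TX$ satisfy the axioms
and that $T\Gamma$ is free for every context $\Gamma$. For~(c), both
conditions say that the extension of maps to homomorphisms preserves
the pointwise order.

\paragraph{Related work}
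The proof in~\cite{AFMS} presents $\Sigma$-algebras as algebras for a
polynomial functor and builds free $\Sigma$-algebras as colimits of
chains. It then combines a result of Bird~\cite{Bird84} on local
presentability, closure of varieties under products, subalgebras and
filtered colimits, the reflection theorem~\cite[Cor.~2.48]{AR94}, and
Beck's monadicity theorem~\cite[Thm.~VI.7.1]{MacLane98}. Later work
obtains the correspondence from more general results.
Rosick\'y~\cite{Rosicky21} uses limit theorems and an adjoint functor
theorem for accessible categories, the reflection theorem, and the
theorems of Beck and Linton~\cite{Linton69}, and then translates his
equational theories into inequational ones; see also Bourke and
Garner~\cite{BG19}. Ford, Milius and Schr\"oder~\cite{FMS21b} treat
enriched monads on categories of relational structures, using local
presentability and a sound and complete deduction system.
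Kawase~\cite{Kawase23} treats ordinary monads on locally finitely
presentable categories, using partial Horn logic and a generalization
of Birkhoff's variety theorem. We consider only $\Pos$, and rely on
none of these results.

The individual ingredients of our proof have precedents. Free algebras
of terms modulo valid identities go back to
Birkhoff~\cite{Birkhoff35}; for ordered algebras with discrete arities
see Bloom~\cite{Bloom76}. Term models made of provably defined terms
appear in~\cite{PV07,FMS21a,FMS21b}, and the closest relative of
Proposition~\ref{P:free} is Kawase's representing model of a Horn
formula~\cite[Sec.~2.2]{Kawase23}. Lemma~\ref{L:eval} is a version for
families of~\cite[Lem.~3.19]{AFMS}. Lemma~\ref{L:glue} isolates what is
common to the usual arguments for filtered colimits and for split
coequalizers (for the latter, cf.~\cite[Sec.~VI.8]{MacLane98}). The
variety $\vt$, up to the correction in Remark~\ref{R:unit}, and the
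plan of proving freeness for contexts first are taken
from~\cite{AFMS}. Our contribution is the short, self-contained route
from these ingredients to the whole theorem.

\section{Varieties of Ordered Algebras}\label{S:var}

We adopt the terminology of~\cite{AFMS}. Fix a set $\Posf$ containing
one copy of each finite poset; its members are the \emph{contexts}. We
write $|X|$ for the underlying set of a poset $X$ and $\Posz(X,Y)$ for
the set of monotone maps $X\to Y$. Maps are compared pointwise.

\begin{remark}\label{R:pos}
  We need just two facts about $\Pos$.
  \begin{enumerate}
  \item\label{R:pos:1} A filtered colimit $c_i\colon X_i\to C$ is
    formed on the underlying sets, and an inequality holds in $C$ iff
    it holds between representatives in some $X_i$. A context $\Gamma$
    has only finitely many elements and inequalities. Hence every
    monotone map $\Gamma\to C$ factorizes in $\Pos$ through some
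    $c_i$. Moreover, if $c_i\cdot k=c_j\cdot l$ for
    $k\colon\Gamma\to X_i$ and $l\colon\Gamma\to X_j$, then
    $u\cdot k=v\cdot l$ for some connecting maps $u\colon X_i\to X_m$
    and $v\colon X_j\to X_m$ of the diagram.
  \item\label{R:pos:2} Every poset is the directed union of its finite
    subposets, and thus a filtered colimit of contexts.
  \end{enumerate}
\end{remark}

\begin{definition}
  A \emph{signature} $\Sigma$ consists of pairwise disjoint sets
  $\Sigma_\Gamma$ of operation symbols of \emph{arity}
  $\Gamma\in\Posf$. A \emph{$\Sigma$-algebra} is a poset $A$ equipped
  with functions
  \[
    \sigma_A\colon\Posz(\Gamma,A)\to A
    \qquad(\Gamma\in\Posf,\ \sigma\in\Sigma_\Gamma).
  \]
  It is \emph{coherent} if $k\le l$ always implies
  $\sigma_A(k)\le\sigma_A(l)$. A \emph{homomorphism} is a monotone map
  $h\colon A\to B$ with $h(\sigma_A(k))=\sigma_B(h\cdot k)$ for all
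  $\sigma$ and $k$.
\end{definition}

\begin{definition}
  The set $\Term(X)$ of \emph{terms} over a poset $X$ is generated by
  two rules: every $x\in X$ is a term, and $\sigma(g)$ is a term for
  every $\sigma\in\Sigma_\Gamma$ and every function
  $g\colon|\Gamma|\to\Term(X)$. A monotone map $f\colon X\to A$ into a
  $\Sigma$-algebra determines a partial \emph{evaluation map}
  $f^\#\colon\Term(X)\to A$ by
  \[
    f^\#(x)=f(x)\qquad\text{and}\qquad
    f^\#(\sigma(g))=\sigma_A(f^\#\cdot g),
  \]
  where the second value is defined iff $f^\#\cdot g$ is a total and
  monotone map $\Gamma\to A$.
\end{definition}

\begin{definition}
  An \emph{inequation} $\Gamma\vdash s\le t$ consists of a context
  $\Gamma$ and terms $s,t\in\Term(\Gamma)$. It \emph{holds under} a
  monotone map $f\colon\Gamma\to A$ if $f^\#(s)$ and $f^\#(t)$ are
  defined and $f^\#(s)\le f^\#(t)$. The algebra $A$ \emph{satisfies}
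  it if it holds under all such $f$. An equation $\Gamma\vdash s=t$
  abbreviates two inequations. The \emph{variety} specified by a set
  $\E$ of inequations is the category of all $\Sigma$-algebras
  satisfying $\E$, with homomorphisms as morphisms.
\end{definition}

\begin{example}\label{E:coh}
  The coherent algebras satisfying $\E$ again form a
  variety~\cite[Ex.~3.17]{AFMS}. Indeed, let $\Gamma'$ be (the context
  representing) the product of $\Gamma$ with the chain $0<1$, and put
  $e_j(x)=(x,j)$. Monotone maps $\Gamma'\to A$ amount to pairs
  $k\le l$ in $\Posz(\Gamma,A)$. So coherence is expressed by the
  inequations $\Gamma'\vdash\sigma(e_0)\le\sigma(e_1)$ for
  $\sigma\in\Sigma_\Gamma$.
\end{example}

A family of monotone maps $h_i\colon B\to A_i$, possibly indexed by a
class, is \emph{jointly order-reflecting} if $b\le b'$ whenever
$h_i(b)\le h_i(b')$ for all $i$.

\begin{lemma}[Evaluation]\label{L:eval}
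  Let $h_i\colon B\to A_i$ be a family of homomorphisms, let
  $f\colon X\to B$ be monotone, and let $t\in\Term(X)$.
  \begin{enumerate}
  \item\label{L:eval:1} If $f^\#(t)$ is defined, then every
    $(h_i\cdot f)^\#(t)$ is defined and equals $h_i(f^\#(t))$.
  \item\label{L:eval:2} If every $(h_i\cdot f)^\#(t)$ is defined and
    the family is jointly order-reflecting, then $f^\#(t)$ is defined.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove both claims by induction on $t$. They are trivial for
  variables, so let $t=\sigma(g)$. Under the hypothesis of either
  claim, induction shows that $k=f^\#\cdot g$ is total and that
  $(h_i\cdot f)^\#\cdot g=h_i\cdot k$ for all $i$. If $k$ is monotone,
  then so is $h_i\cdot k$, and
  $\sigma_{A_i}(h_i\cdot k)=h_i(\sigma_B(k))$; this
  gives~\ref{L:eval:1}. If all $h_i\cdot k$ are monotone and the
  family is jointly order-reflecting, then $k$ is monotone; this
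  gives~\ref{L:eval:2}.
\end{proof}

For the rest of this section, $\V$ is the variety specified by a set
$\E$ of inequations.

\begin{proposition}\label{P:free}
  For every poset $X$ there are an algebra $FX$ in $\V$ and a monotone
  map $\eta_X\colon X\to FX$ such that every monotone map
  $f\colon X\to A$ with $A$ in $\V$ has the form $\bar f\cdot\eta_X$
  for a unique homomorphism $\bar f\colon FX\to A$.
\end{proposition}

\begin{proof}
  Throughout, $f\colon X\to A$ ranges over all monotone maps from $X$
  into algebras of $\V$. Let $D\subseteq\Term(X)$ be the set of terms
  on which every $f^\#$ is defined, preordered by
  \[
    s\sqsubseteq t\quad\text{iff}\quad
    f^\#(s)\le f^\#(t)\text{ for all $f$}.
  \]
  Let $FX$ be the poset obtained from $D$ by identifying $s$ and $t$
  whenever $s\sqsubseteq t\sqsubseteq s$. Write $[t]$ for the class of
  $t$, and put
  \[
    \eta_X(x)=[x]\qquad\text{and}\qquad\bar f([t])=f^\#(t).
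  \]
  By construction these maps are monotone, $\bar f\cdot\eta_X=f$, and
  the maps $\bar f$ are jointly order-reflecting.
  \begin{enumerate}
  \item \emph{Operations.} Given $\sigma\in\Sigma_\Gamma$ and a
    monotone map $k\colon\Gamma\to FX$, choose representatives
    $g\colon|\Gamma|\to D$ of the values of $k$. Every
    $f^\#\cdot g=\bar f\cdot k$ is monotone, so $\sigma(g)\in D$ and
    \[
      f^\#(\sigma(g))=\sigma_A(\bar f\cdot k).
    \]
    This equation shows that $\sigma_{FX}(k):=[\sigma(g)]$ does not
    depend on the choice of $g$, and that every $\bar f$ is a
    homomorphism. Thus Lemma~\ref{L:eval} applies to the family of
    all~$\bar f$.

  \item \emph{$FX$ lies in $\V$.} Let $\Gamma\vdash s\le t$ be in
    $\E$, and let $k\colon\Gamma\to FX$ be monotone. The inequation
    holds under every $\bar f\cdot k$. By Lemma~\ref{L:eval},
    $k^\#(s)$ and $k^\#(t)$ are defined and
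    $\bar f(k^\#(s))\le\bar f(k^\#(t))$ for all $f$. Hence
    $k^\#(s)\le k^\#(t)$.

  \item \emph{Uniqueness.} Let $t\in D$. By Lemma~\ref{L:eval},
    $\eta_X^\#(t)$ is defined and is sent by every $\bar f$ to
    $f^\#(t)=\bar f([t])$. Hence $\eta_X^\#(t)=[t]$. By
    Lemma~\ref{L:eval}\ref{L:eval:1}, every homomorphism $h$ with
    $h\cdot\eta_X=f$ therefore sends $[t]$ to $f^\#(t)$.\qedhere
  \end{enumerate}
\end{proof}

\begin{notation}
  Proposition~\ref{P:free} says that the forgetful functor
  $U\colon\V\to\Pos$ has a left adjoint $F$. The \emph{free-algebra
    monad} $\tv=(T,\eta,\mu)$ is the monad of this adjunction; another
  choice of free algebras gives an isomorphic monad. Thus $T=UF$, and
  with $\eps_A=\overline{\id_A}\colon FA\to A$ we have
  \begin{equation}\label{eq:monad}
    Th=\overline{\eta_Y\cdot h},\qquad
    \mu_X=\overline{\id_{TX}},\qquad
    \bar f=\eps_A\cdot Tf
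  \end{equation}
  for monotone maps $h\colon X\to Y$ and $f\colon X\to A$ with $A$ in
  $\V$. The \emph{comparison functor} $K\colon\V\to\Pos^{\tv}$ into
  the Eilenberg-Moore category is given by $KA=(UA,\eps_A)$ and
  $Kh=h$.
\end{notation}

\begin{definition}
  A family of monotone maps $c_i\colon A_i\to C$ is a \emph{cover} if
  every monotone map from a context to $C$ has the form $c_i\cdot k$
  for some $i$ and some monotone $k$. If the $A_i$ are
  $\Sigma$-algebras, we call the cover \emph{compatible} if
  $c_i(\sigma_{A_i}(k))$ depends only on $\sigma$ and the composite
  $c_i\cdot k$.
\end{definition}

\begin{lemma}[Gluing]\label{L:glue}
  Let $c_i\colon A_i\to C$ be a compatible cover of a poset $C$ by
  algebras of~$\V$. Then $C$ carries a unique $\Sigma$-algebra
  structure making all $c_i$ homomorphisms. This algebra lies in $\V$,
  and a monotone map $h\colon C\to B$ into a $\Sigma$-algebra is a
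  homomorphism as soon as all $h\cdot c_i$ are.
\end{lemma}

\begin{proof}
  We are forced to put $\sigma_C(c_i\cdot k)=c_i(\sigma_{A_i}(k))$,
  and for a compatible cover this defines $\sigma_C$ everywhere and
  unambiguously. Now write an arbitrary monotone map
  $f\colon\Gamma\to C$ as $c_i\cdot k$. An inequation of $\E$ in
  context $\Gamma$ holds under $k$, and hence under $f$ by
  Lemma~\ref{L:eval}\ref{L:eval:1} and monotonicity of $c_i$. Finally,
  if $h\cdot c_i$ is a homomorphism, then
  $h(\sigma_C(f))=h\cdot c_i(\sigma_{A_i}(k))=\sigma_B(h\cdot f)$.
\end{proof}

\begin{proposition}\label{P:fin}
  Let $c_i\colon A_i\to C$ be a colimit in $\Pos$ of a filtered
  diagram in $\V$. Then $C$ carries a unique $\Sigma$-algebra
  structure making all $c_i$ homomorphisms, and with this structure it
  is a colimit in $\V$. Consequently, $\tv$ is finitary.
\end{proposition}

\begin{proof}
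  By Remark~\ref{R:pos}\ref{R:pos:1}, the $c_i$ form a cover. It is
  compatible: if $c_i\cdot k=c_j\cdot l$, then the connecting
  homomorphisms $u,v$ provided by that remark yield
  \[
    c_i(\sigma_{A_i}(k))=c_m(\sigma_{A_m}(u\cdot k))
    =c_m(\sigma_{A_m}(v\cdot l))=c_j(\sigma_{A_j}(l)).
  \]
  Lemma~\ref{L:glue} makes $C$ an algebra of $\V$ and shows that the
  monotone map out of $C$ induced by a cocone of homomorphisms is a
  homomorphism. So $C$ is a colimit in $\V$. Thus $U$ preserves
  filtered colimits, and so does $T=UF$ because $F$ is a left adjoint.
\end{proof}

\begin{theorem}\label{T:monadic}
  The comparison functor $K\colon\V\to\Pos^{\tv}$ is an isomorphism of
  categories over $\Pos$.
\end{theorem}

\begin{proof}
  \begin{enumerate}
  \item \emph{$K$ is bijective on objects.} Let $\alpha\colon TC\to C$
    be an Eilenberg-Moore algebra, that is, $\alpha\cdot\eta_C=\id$
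    and $\alpha\cdot\mu_C=\alpha\cdot T\alpha$. By the first equation,
    the single map $\alpha\colon FC\to C$ is a cover. Since $\mu_C$
    and $T\alpha$ are homomorphisms $FTC\to FC$, we have
    \begin{align*}
      \alpha(\sigma_{FC}(k))
      &=\alpha\cdot\mu_C(\sigma_{FTC}(\eta_{TC}\cdot k))
      &&\text{since $\mu_C\cdot\eta_{TC}=\id$}\\
      &=\alpha\cdot T\alpha(\sigma_{FTC}(\eta_{TC}\cdot k))
      &&\text{since $\alpha\cdot\mu_C=\alpha\cdot T\alpha$}\\
      &=\alpha(\sigma_{FC}(\eta_C\cdot\alpha\cdot k))
      &&\text{since $T\alpha\cdot\eta_{TC}=\eta_C\cdot\alpha$.}
    \end{align*}
    The result depends only on $\sigma$ and $\alpha\cdot k$, so the
    cover is compatible. By Lemma~\ref{L:glue}, exactly one algebra
    $A$ of $\V$ carried by $C$ makes $\alpha\colon FC\to A$ a
    homomorphism. As $\alpha\cdot\eta_C=\id$, this condition is
    equivalent to $\alpha=\eps_A$, that is, to $KA=(C,\alpha)$.

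  \item \emph{$K$ is full and faithful.} Faithfulness is clear. For a
    morphism $h\colon KA\to KB$, the map $h\cdot\eps_A=\eps_B\cdot Th$
    is a homomorphism. Hence so is $h$, by Lemma~\ref{L:glue} applied
    to the cover $\eps_A$.\qedhere
  \end{enumerate}
\end{proof}

\section{Finitary Monads}\label{S:monads}

We now start from a finitary monad $\T=(T,\eta,\mu)$ on $\Pos$ and
recover it from a variety. Afterwards we turn to enrichment.

\begin{remark}
  For a monotone map $f\colon X\to TY$ put $f^*=\mu_Y\cdot Tf$. The
  monad laws give
  \begin{equation}\label{eq:kleisli}
    \eta_X^*=\id_{TX},\qquad f^*\cdot\eta_X=f,\qquad
    g^*\cdot f^*=(g^*\cdot f)^*
  \end{equation}
  for $g\colon Y\to TZ$. Moreover, $\mu_X=\id_{TX}^*$, and
  $Th=(\eta_Y\cdot h)^*$ for $h\colon X\to Y$.
\end{remark}

\begin{definition}\label{D:vt}
  Let $\Sigma_\Gamma=|T\Gamma|$, each symbol being tagged with its
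  arity. For $\sigma\in T\Gamma$, denote by
  $\widehat\sigma\in\Term(\Gamma)$ the term $\sigma(u)$, where
  $u\colon|\Gamma|\to\Term(\Gamma)$ is the inclusion of the variables.
  The \emph{associated variety} $\vt$ has the following axioms, for
  all contexts $\Gamma$ and $\Delta$:
  \begin{enumerate}
  \item\label{ax:1} $\Gamma\vdash\widehat\sigma\le\widehat\tau$ for
    $\sigma\le\tau$ in $T\Gamma$;
  \item\label{ax:2}
    $\Gamma\vdash\widehat{k^*(\sigma)}=\sigma(\widehat k)$ for
    $\sigma\in T\Delta$ and monotone $k\colon\Delta\to T\Gamma$, where
    $\widehat k(y)=\widehat{k(y)}$;
  \item\label{ax:3} $\Gamma\vdash\widehat{\eta_\Gamma(x)}=x$ for
    $x\in\Gamma$.
  \end{enumerate}
\end{definition}

\begin{remark}\label{R:unit}
  The November 2020 preprint~\cite[Def.~4.2]{AFMS} lists only the
  types~\ref{ax:1} and~\ref{ax:2}. Type~\ref{ax:3} is the customary
  unit axiom (cf.~\cite{FMS21b}), and it cannot be omitted. For let
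  $\T$ be the identity monad, and let $A$ be a two-element poset
  $\{a,b\}$ on which all operations are constant with value $a$. Then
  $A$ satisfies~\ref{ax:1} and~\ref{ax:2} and is generated by $b$. So
  for these axioms alone, the free algebra on one generator has more
  than one element.
\end{remark}

\begin{example}\label{E:TX}
  For every poset $X$ we make $TX$ a $\Sigma$-algebra by
  \[
    \sigma_{TX}(f)=f^*(\sigma)
    \qquad(\sigma\in T\Gamma,\ f\colon\Gamma\to TX).
  \]
  The last equation of~\eqref{eq:kleisli} says that every map $g^*$ is
  a homomorphism. In particular, all maps $Th$ and $\mu_X$ are
  homomorphisms.
\end{example}

\begin{theorem}\label{T:converse}
  For every poset $X$, the algebra $TX$ with the map $\eta_X$ is free
  on $X$ in $\vt$, and the resulting free-algebra monad is $\T$.
\end{theorem}

\begin{proof}
  \begin{enumerate}
  \item \emph{What the axioms say.} For any $\Sigma$-algebra $A$ and
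    any monotone map $f\colon\Gamma\to A$ from a context, consider the
    function
    \[
      \tilde f\colon T\Gamma\to A,\qquad
      \tilde f(\sigma)=\sigma_A(f)=f^\#(\widehat\sigma).
    \]
    The axioms of type~\ref{ax:1} hold under $f$ iff $\tilde f$ is
    monotone. In that case $f^\#\cdot\widehat k=\tilde f\cdot k$ is
    monotone, so the two sides of an axiom of type~\ref{ax:2} are
    defined, with values $\tilde f(\sigma_{T\Gamma}(k))$ and
    $\sigma_A(\tilde f\cdot k)$. The two sides of an axiom of
    type~\ref{ax:3} have the values $\tilde f(\eta_\Gamma(x))$ and
    $f(x)$. Therefore
    \begin{equation}\label{eq:axioms}
      \text{$A$ lies in $\vt$}\quad\text{iff}\quad
      \text{every $\tilde f$ is a homomorphism with
        $\tilde f\cdot\eta_\Gamma=f$.}
    \end{equation}

  \item \emph{Contexts.} For $A=TX$ we have $\tilde f=f^*$, a
    homomorphism extending $f$. So~\eqref{eq:axioms}, read from right
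    to left, shows that $TX$ lies in $\vt$. Read from left to right,
    it shows that every $f\colon\Gamma\to A$ with $A$ in $\vt$ extends
    along $\eta_\Gamma$ to a homomorphism $T\Gamma\to A$. The
    extension is unique, since it must send
    $\sigma=\eta_\Gamma^*(\sigma)=\sigma_{T\Gamma}(\eta_\Gamma)$ to
    $\sigma_A(f)$. Thus $T\Gamma$ is free on $\Gamma$.

  \item \emph{Arbitrary posets.} Write $X$ as a filtered colimit
    $c_i\colon\Gamma_i\to X$ of contexts. As $T$ is finitary, the
    homomorphisms $Tc_i\colon T\Gamma_i\to TX$ form a colimit in
    $\Pos$, and hence in $\vt$ by Proposition~\ref{P:fin}. For $A$ in
    $\vt$ we obtain bijections
    \[
      \vt(TX,A)\cong\lim\nolimits_i\vt(T\Gamma_i,A)
      \cong\lim\nolimits_i\Posz(\Gamma_i,A)\cong\Posz(X,A),
    \]
    whose composite is $h\mapsto h\cdot\eta_X$ by naturality of
    $\eta$. Thus $TX$ is free on $X$. Finally, $Th$ (for
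    $h\colon X\to Y$) and $\mu_X$ are homomorphisms extending
    $\eta_Y\cdot h$ and $\id_{TX}$, respectively.
    By~\eqref{eq:monad}, they are the action on morphisms and the
    multiplication of the free-algebra monad.\qedhere
  \end{enumerate}
\end{proof}

\begin{corollary}\label{C:ordinary}
  The assignment $\V\mapsto\tv$ is a bijection from varieties, up to
  isomorphism over $\Pos$, to finitary monads on $\Pos$, up to
  isomorphism. Its inverse is $\T\mapsto\vt$.
\end{corollary}

\noindent Indeed, the assignment is well defined by
Proposition~\ref{P:fin} and because an isomorphism over $\Pos$
preserves free algebras. It is injective by Theorem~\ref{T:monadic},
since isomorphic monads have Eilenberg-Moore categories that are
isomorphic over $\Pos$. It sends $\vt$ to $\T$ by
Theorem~\ref{T:converse}.

\begin{proposition}\label{P:coh}
  The free-algebra monad of a variety $\V$ is enriched iff all
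  algebras of $\V$ are coherent.
\end{proposition}

\begin{proof}
  By the equations $Th=\overline{\eta_Y\cdot h}$ and
  $\bar f=\eps_A\cdot Tf$ of~\eqref{eq:monad}, the monad $\tv$ is
  enriched iff
  \begin{equation}\label{eq:mono}
    f_1\le f_2\quad\text{implies}\quad\bar f_1\le\bar f_2
  \end{equation}
  for all monotone maps $f_1,f_2\colon X\to A$ with $A$ in $\V$. This
  condition implies that $A$ is coherent, since
  $\sigma_A(f)=\bar f(\sigma_{F\Gamma}(\eta_\Gamma))$ for
  $f\colon\Gamma\to A$. Conversely, let $A$ be coherent and
  $f_1\le f_2$. Then $f_1^\#(t)\le f_2^\#(t)$ whenever both sides are
  defined, by induction on $t$: for $t=\sigma(g)$, apply the monotone
  map $\sigma_A$ to $f_1^\#\cdot g\le f_2^\#\cdot g$. Since
  $\bar f_i([t])=f_i^\#(t)$, this proves~\eqref{eq:mono}.
\end{proof}

\begin{corollary}\label{C:enriched}
  The bijection of Corollary~\ref{C:ordinary} restricts to one between
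  varieties of coherent algebras and enriched finitary monads on
  $\Pos$.
\end{corollary}

\noindent Indeed, a class of coherent algebras specified by
inequations is a variety (Example~\ref{E:coh}), and its monad is
enriched by Proposition~\ref{P:coh}. Conversely, if $\T$ is finitary
and enriched, then $\vt$ consists of coherent algebras by
Theorem~\ref{T:converse} and the same proposition.

\section{Conclusion}

Corollaries~\ref{C:ordinary} and~\ref{C:enriched} are the two
correspondences of~\cite[Cor.~4.5 and~4.7]{AFMS}. We have obtained
them from two ways of transferring inequations between algebras:
backwards along a jointly order-reflecting family, and forwards along
a cover. The first produces free algebras. The second shows that their
monad is finitary and determines the variety.

Finiteness of contexts was needed only for Remark~\ref{R:pos}. For an
infinite regular cardinal~$\lambda$, that remark remains true for
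posets with fewer than $\lambda$ elements and $\lambda$-filtered
colimits. So the same proof yields the correspondence between
$\lambda$-ary varieties and monads on $\Pos$ preserving
$\lambda$-filtered colimits, which is also covered by the general
results of~\cite{Rosicky21,FMS21b}.

\end{document}
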